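# Inclusive and diffractive dijet photoproduction with matched photon spectra in ultraperipheral Pb-Pb and p-Pb collisions at the LHC

Claude

*Autonomous unpublished manuscript*

## Abstract

**We construct a nuclear modification factor for dijet photoproduction in ultraperipheral collisions (UPCs) whose Pb-Pb numerator and p-Pb denominator contain the same photon spectrum. In the impact-parameter dependent equivalent photon approximation, it equals unity in the absence of nuclear effects, at hadron level and to all orders in QCD. We show that p-Pb data at $n$ beam energies, combined with a next-to-leading order (NLO) calculation, fix the denominator with a relative perturbative error of order $\alpha_s^{n+2}$, compared with $\alpha_s^2$ for present predictions. Errors of the photon and proton parton distribution functions (PDFs) are suppressed by $\alpha_s^n$. A measurement at the two existing p-Pb energies would thus give a baseline of formal N$^3$LO accuracy, and the usual NLO error would multiply only the nuclear modification itself. We also derive a null test of global factorization breaking in diffractive dijet photoproduction.**

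## 1 Introduction

When two ions pass each other without a strong interaction, the Coulomb field of either one acts on the other as a beam of quasi-real photons [1]. At the Large Hadron Collider (LHC), the jets produced by these photons probe nuclear PDFs (nPDFs) at small momentum fractions [2]. Guzey and Klasen calculated this process at NLO and found that data with 5% errors could halve the small-$x$ uncertainty of nPDFs [3,4]. They also proposed diffractive dijets as a probe of factorization breaking [3,5].

Since then, Eskola et al. have included the full transverse geometry of the collision [6], ATLAS has published unfolded cross sections [7,8], and Bothmann and Meinzinger have matched the NLO calculation to parton showers [9]. The last analysis shows that the theory is now a main obstacle. Its scale uncertainty is larger overall than its nPDF uncertainty. The fixed-order result lies about 50% above the matched one, which in turn falls up to 50% below the data in the photon-going direction, where small $x$ is probed.

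In hadronic collisions, such errors are reduced by dividing by a proton reference. If the reference was taken at another energy, it can be transported by $x_T$ scaling [10], by interpolation, or by ratios of NLO cross sections [11,12]. We borrow these ideas. Photon–proton scattering in p-Pb UPCs is the natural reference here [1,2], and a nucleus-to-proton ratio has recently been proposed for exclusive vector mesons [13]. For jets there is an extra difficulty. The two systems have different photon spectra, and the jets do not fix the energy of a resolved photon, so the flux cannot be divided out.

We remove this difficulty with an exact identity between the two fluxes and determine how accurately it can be applied at a finite number of beam energies. Our results are analytic. We present no numerical cross sections or nPDF fit, and to our knowledge the required p-Pb cross section has not yet been measured.

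## 2 Photon flux in Pb-Pb and p-Pb UPCs at the LHC

In both systems the photon is emitted by lead, and we label them by the target, $B={\rm Pb},p$. We start from the effective flux of Ref. [6],

$$
f_B(y)=\frac{\alpha_{\rm e.m.}Z^2m_p^2\,y}{\pi^2}\int d^2\mathbf r\int d^2\mathbf u\;K_1^2(ym_pr)\,T_B(u)\,\Gamma_B(|\mathbf r-\mathbf u|)\,, \tag{1}
$$

where $y$ is the photon energy divided by the beam energy per nucleon; $\mathbf r$ and $\mathbf u$ are the positions of the struck parton relative to the centers of the emitter and the target; $T_B$ is the target profile, normalized to unity; and $\Gamma_B(b)$ is the survival probability at impact parameter $b$.

As in Refs. [6,9], $\Gamma_B$ is taken to be independent of the hard process. We assume that $T_B$ vanishes beyond a radius $R_B$, and that $\Gamma_B$ vanishes for $b\le R_{\rm Pb}+R_B$ and rises monotonically to one. The parton then lies outside the emitting charge, which justifies the point-like field in Eq. (1). The two functions are otherwise arbitrary. In particular, $\Gamma_B$ may include a veto on electromagnetic breakup.

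We write $\Gamma_B(b')=\int d\Gamma_B(b)\,\theta(b'-b)$. At fixed $b$ and $\mathbf u$, the $\mathbf r$ integral covers the exterior of a disk of radius $b$ centered at $\mathbf u$. Since $u<b$, the disk contains the origin. A ray from the origin at an angle $\phi$ to $\mathbf u$ therefore crosses its boundary once, at

$$
r(b,u,\phi)=u\cos\phi+\sqrt{b^2-u^2\sin^2\phi}\,. \tag{2}
$$

The radial integral along each ray is given by

$$
\Phi(\zeta)=\int_\zeta^\infty d\xi\,\xi K_1^2(\xi)=\zeta K_0(\zeta)K_1(\zeta)-\frac{\zeta^2}{2}\left[K_1^2(\zeta)-K_0^2(\zeta)\right], \tag{3}
$$

and we obtain

$$
yf_B(y)=\frac{2\alpha_{\rm e.m.}Z^2}{\pi}\int d\nu_B(r)\,\Phi(ym_pr)\,. \tag{4}
$$

Here $\nu_B$ is the probability distribution of the distance (2) under the measure $d\Gamma_B(b)\,T_B(u)\,d^2\mathbf u\,d\phi/2\pi$. The full flux is thus an average of the point-like flux of Ref. [3] over its cutoff. All dependence on the geometry amounts to a distribution of rescalings of $y$.

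Equation (2) gives $r(b,u,\phi)\,r(b,u,\phi+\pi)=b^2-u^2$. The geometric mean $r_B$ of the distribution is therefore

$$
\ln r_B\equiv\int d\nu_B(r)\ln r=\tfrac12\left\langle\ln(b^2-u^2)\right\rangle . \tag{5}
$$

For numerical illustrations only, we use sharp edges and no breakup veto. For Pb-Pb we take $b=15.7$ fm, where the survival probability of Ref. [9] equals one half, and a uniform sphere with $R_{\rm Pb}=7.1$ fm. Then $8.6\le r\le22.8$ fm. Expanding Eq. (5) with $\langle u^2\rangle=2R_{\rm Pb}^2/5$ and $\langle u^4\rangle=8R_{\rm Pb}^4/35$ gives $r_{\rm Pb}=15.0$ fm. For p-Pb we take a point-like proton and $r_p=8.1$ fm, so that $\pi r_p^2$ equals the measured inelastic cross section of 2.06 b [14].

## 3 Inclusive dijet photoproduction in Pb-Pb and p-Pb UPCs at the LHC

Following ATLAS [7], we describe a jet system of mass $M$ and rapidity $Y$ by

$$
z_\gamma=\frac{M}{\sqrt s}\,e^{Y},\qquad x_A=\frac{M}{\sqrt s}\,e^{-Y},\qquad M^2=z_\gamma x_As\,, \tag{6}
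$$

where $\sqrt s$ is the nucleon–nucleon collision energy and $Y$ is measured in the corresponding center-of-mass frame, along the photon direction. In every comparison we hold fixed the jet radius and the ratios $H_T/M$ and $p_T^{\min}/M$. Here $H_T$ is the scalar sum of the jet transverse momenta and $p_T^{\min}$ is the jet threshold. Cuts on laboratory rapidities and on rapidity gaps must be inactive or corrected for.

For a target with $A_B$ nucleons and a photon of given energy, we define

$$
h_B(x_\gamma,x_A,M)=\frac{M^2}{A_B}\frac{d\sigma(\gamma B\to{\rm jets}+X)}{d\ln M^2\,d\ln x_A}\,,
$$

where the photon–nucleon energy $W^2=ys$ has been traded for $x_\gamma=M^2/(x_AW^2)=z_\gamma/y$. This is the physical, hadron-level cross section, and it involves no separation into direct and resolved photons. The UPC cross section for one photon direction is

$$
G_B(z_\gamma,x_A,M)\equiv\frac{M^2}{A_B}\frac{d\sigma}{d\ln z_\gamma\,d\ln x_A}=\int dy\,f_B(y)\,h_B(z_\gamma/y,x_A,M)\,. \tag{7}
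$$

We regard $G_B$ as a function of three independent variables at fixed $\Gamma_B$. One run measures it on the surface $M^2=z_\gamma x_As$.

We now average each cross section over $z_\gamma$ with the geometric distribution of the *other* system,

$$
N=\int d\nu_p(r)\,G_{\rm Pb}\!\left(\frac{r}{r_p}z_\gamma,x_A,M\right),\qquad
D=\int d\nu_{\rm Pb}(r)\,G_p\!\left(\frac{r}{r_p}z_\gamma,x_A,M\right). \tag{8}
$$

Inserting Eq. (4) in Eq. (7) and substituting $y\to\lambda y$ gives, for any $\lambda>0$,

$$
G_B(\lambda z_\gamma,x_A,M)=\frac{2\alpha_{\rm e.m.}Z^2}{\pi}\int\frac{dy}{y}\int d\nu_B(r')\,\Phi(\lambda ym_pr')\,h_B(z_\gamma/y,x_A,M)\,. \tag{9}
$$

For $\lambda=r/r_p$, the argument of $\Phi$ is symmetric in $r$ and $r'$. All integrands are non-negative, so the integrations may be interchanged. Both $N$ and $D$ then contain the same spectrum,

$$
yf_*(y)=\frac{2\alpha_{\rm e.m.}Z^2}{\pi}\int d\nu_{\rm Pb}(r)\int d\nu_p(r')\,\Phi\!\left(ym_p\frac{rr'}{r_p}\right),
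$$

and we arrive at our first result,

$$
\mathcal R\equiv\frac ND=\frac{\int dy\,f_*(y)\,h_{\rm Pb}(z_\gamma/y,x_A,M)}{\int dy\,f_*(y)\,h_p(z_\gamma/y,x_A,M)}\,. \tag{10}
$$

This is the ratio one would measure by placing lead and hydrogen in the same photon beam. If $h_{\rm Pb}=h_p$, then $\mathcal R=1$ for any photon PDFs, proton PDFs, higher-order corrections and hadronization dynamics. A dependence of the nuclear modification on $\mathbf u$ would affect only the term proportional to $h_{\rm Pb}-h_p$ and would leave the baseline $D$ unchanged.

The plain ratio $G_{\rm Pb}/G_p$ in a common bin lacks this property. Since $\Phi(\zeta)=-\ln\zeta+{\rm const}+o(1)$ at small $\zeta$, the limit $y\to0$ gives $f_{\rm Pb}/f_p\to1$, while $y(f_p-f_{\rm Pb})$ tends to a constant proportional to $\ln(r_{\rm Pb}/r_p)$. The two fluxes are therefore not proportional. A small common error $h\to h\,[1+\chi(x_\gamma)]$ shifts the logarithm of the plain ratio by $\langle\chi\rangle_{\rm Pb}-\langle\chi\rangle_p$, with averages weighted by $f_Bh$. In general, this shift is of the same order as $\chi$.

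Note that only Eq. (4) was used. After division by $Z^2$, the construction applies to any two systems, such as Pb-Pb and O-O. For Pb-Pb samples with and without a neutron veto on the emitter, it gives $\mathcal R=1$, which provides a check of the distributions $\nu_B$.

## 4 Free-proton baseline at the available LHC energies

Let $M^2=z_\gamma x_As$, where $s$ refers to the Pb-Pb run. A p-Pb run at $s_i$ supplies the integrand of $D$ at the correct momentum fractions, but at the squared mass $M^2e^{L_i}$, where

$$
L_i(r)=\ln\frac{r\,s_i}{r_p\,s}\,. \tag{11}
$$

For $\sqrt s=5.02$ TeV and $r=r_{\rm Pb}$, the mismatch vanishes at $\sqrt{s_i}=3.7$ TeV. The existing runs at 5.02 and 8.16 TeV have $L_1=0.62$ and $L_2=1.59$. Since all dimensionless variables agree, only scaling violations remain to be corrected.

At fixed $z'=z_\gamma r/r_p$ and $x_A$, we define the error of the NLO calculation by

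$$
\delta(L)=\ln\frac{G_p(z',x_A,Me^{L/2})}{G_p^{\rm NLO}(z',x_A,Me^{L/2})}\,.
$$

Data at $n$ distinct energies determine $\delta(L_1),\dots,\delta(L_n)$. We extrapolate these values to $L=0$ and set

$$
\hat G_p=G_p^{\rm NLO}(z',x_A,M)\exp\sum_{i=1}^n w_i\,\delta(L_i)\,,\qquad w_i=\prod_{j\ne i}\frac{L_j}{L_j-L_i}\,. \tag{12}
$$

Using $\hat G_p$ in Eq. (8) defines the estimate $\hat D$. For smooth $\delta$, the Lagrange remainder formula gives

$$
\ln\frac{G_p}{\hat G_p}=\frac{(-1)^n}{n!}\,L_1\cdots L_n\,\delta^{(n)}(\tilde L)\,, \tag{13}
$$

where $\tilde L$ lies in the smallest interval containing $0,L_1,\dots,L_n$. The ratio $\hat D/D$ is the average of $\hat G_p/G_p$ with the positive, normalized weight $d\nu_{\rm Pb}\,G_p/D$. Hence

$$
\langle e^{-\eta}\rangle\le\frac{\hat D}{D}\le\langle e^{\eta}\rangle\,,\qquad
\eta(r)=\frac{|L_1\cdots L_n|}{n!}\,\max|\delta^{(n)}|\,, \tag{14}
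$$

with the maximum taken over that interval. This bound does not rely on perturbation theory. For the sharp geometry and the two existing energies, $0<L_1L_2/2\le1.04$ for every $r$. In that case $|\ln(\hat D/D)|\le1.04\max|\delta''|$, where the maximum also runs over $r$.

We next find the order of $\delta^{(n)}$. We use leading-twist collinear factorization with massless quarks, at fixed kinematics away from phase-space boundaries. The partons on the photon side are described by

$$
F_a(z)=\int\frac{dy}{y}\,f_p(y)\,f_{a/\gamma}(z/y)\quad(a=q,\bar q,g)\,,\qquad
F_\gamma(z)=\frac{\alpha_{\rm e.m.}}{\alpha_s}\,f_p(z)\,,
$$

where $f_{a/\gamma}$ are the photon PDFs. We denote the set of proton PDFs by $H$ and take all scales equal to $Me^{L/2}$.

The factor $1/\alpha_s$ in $F_\gamma$ makes the direct and resolved terms start at the same order. It also turns the inhomogeneous term in the evolution of photon PDFs into an ordinary mixing term of order $\alpha_s$. Factorization and evolution then read

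$$
G_p=\sum_{k\ge0}\alpha_s^{k+2}\,C_k[F,H]\,,\qquad
\partial_L\alpha_s=-\sum_{k\ge0}\beta_k\alpha_s^{k+2}\,,
$$

$$
\partial_LF=\sum_{k\ge0}\alpha_s^{k+1}P_k\otimes F\,,\qquad
\partial_LH=\sum_{k\ge0}\alpha_s^{k+1}P'_k\otimes H\,, \tag{15}
$$

where the $C_k$ are bilinear convolutions, and the $\gamma\gamma$ entry of $P_k$ is $\beta_k$ times the identity. The kernels of the $C_k$ do not depend on $L$, because all cuts scale with the mass. On functions of $\alpha_s$, $F$ and $H$, we therefore have

$$
\partial_L=\sum_{k\ge0}\alpha_s^{k+1}\mathcal D_k\,,\qquad
\mathcal D_k=-\beta_k\,\alpha_s\frac{\partial}{\partial\alpha_s}+(P_k\otimes F)\cdot\frac{\delta}{\delta F}+(P'_k\otimes H)\cdot\frac{\delta}{\delta H}\,. \tag{16}
$$

Each $\mathcal D_k$ preserves the power of $\alpha_s$ and maps $\ln\alpha_s$ to a constant. Applying Eq. (16) $n\ge1$ times to

$$
\ln G_p=2\ln\alpha_s+\ln C_0+\alpha_s\,C_1/C_0+O(\alpha_s^2)
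$$

gives

$$
\partial_L^n\ln G_p=\alpha_s^n\,e_0[F,H]+\alpha_s^{n+1}\,e_1[F,H]+O(\alpha_s^{n+2})\,. \tag{17}
$$

Every quantity with index $k$ in Eq. (15) enters with $k$ additional powers of $\alpha_s$. The functionals $e_0$ and $e_1$ thus contain only the indices 0 and 1, and the NLO calculation obeys Eq. (17) with the same two functionals. Another scale choice, such as $H_T/2$, changes only the terms with $k\ge2$.

Let $\epsilon$ be the relative error of the input coupling and PDFs at $L=0$, as measured in the convolutions that enter these expressions. For $L$ of order one, NLO evolution keeps this error at $O(\epsilon)+O(\alpha_s^3)$. Subtracting the two versions of Eq. (17) gives $\delta^{(n)}=O(\alpha_s^{n+2})+O(\epsilon\alpha_s^n)$. Equation (14) then yields our second result,

$$
\frac{\hat D}{D}=1+O(\alpha_s^{n+2})+O(\epsilon\,\alpha_s^n)\,, \tag{18}
$$

up to power corrections. The predictions of Refs. [3,6,9] correspond to $n=0$. One reference energy gives the formal accuracy of NNLO and two give that of N$^3$LO, with no calculation beyond NLO.

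For a sharp p-Pb edge, the numerator $N$ is the measured Pb-Pb cross section itself. For a diffuse edge, we apply Eq. (12) to the Pb-Pb data with $n=1$ and $L_1=\ln(r/r_p)$. The resulting error is of order $\omega\alpha_s(\alpha_s^2+\epsilon)$, where $\omega=\langle|\ln(r/r_p)|\rangle\approx0.1$ is the relative width of the edge. Using both Pb-Pb energies, 5.02 and 5.36 TeV, would add one more power of $\alpha_s$.

It remains to relate $\mathcal R$ to nPDFs. By Eq. (10) and the bilinearity of the $C_k$, the difference $N-D$ is linear in the difference between the lead and proton PDFs per nucleon. Let $\Delta$ be the relative size of that difference, including isospin effects. Then $\mathcal R-1=O(\Delta)$, and its NLO value has an error of order $\Delta(\alpha_s^2+\epsilon)$. If $\mathcal R^{\rm NLO}$ is evaluated with the true nuclear modifications, the measured ratio $\hat{\mathcal R}=\hat N/\hat D$ satisfies

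$$
\hat{\mathcal R}-\mathcal R^{\rm NLO}=(\alpha_s^2+\epsilon)\;O\!\left(\Delta+\alpha_s^n+\omega\alpha_s\right). \tag{19}
$$

The first factor is the error of an extraction from the absolute cross section. The second is the gain, with $\Delta\approx0.1$–$0.2$ in the ATLAS kinematics [3].

Power corrections are also reduced. A term $\delta_0\,\varphi(L)$ in $\delta(L)$, with $\varphi(0)=1$, leaves the error $\delta_0[1-\sum_iw_i\varphi(L_i)]$. Table 1 lists this surviving fraction for several forms of $\varphi$. For powers of the coupling we use one-loop running with $\beta_0\alpha_s=0.09$, which corresponds to $\alpha_s\approx0.15$.

| Scaling of the error | $\varphi(L)$ | 5.02 TeV | 8.16 TeV | Both |
|---|---|---|---|---|
| $\alpha_s$ | $(1+0.09L)^{-1}$ | 0.05 | 0.13 | 0.007 |
| $\alpha_s^2$ | $(1+0.09L)^{-2}$ | 0.10 | 0.23 | 0.019 |
| $\alpha_s^4$ | $(1+0.09L)^{-4}$ | 0.20 | 0.41 | 0.055 |
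| $1/M$ | $e^{-L/2}$ | 0.27 | 0.55 | 0.086 |
| $1/M^2$ | $e^{-L}$ | 0.46 | 0.80 | 0.25 |

*Table 1: Fraction of a theory error that survives in the baseline for Pb-Pb at 5.02 TeV, for each choice of p-Pb reference energies, at $L_1=0.62$ and $L_2=1.59$. The $\alpha_s^4$ row represents a term whose scale dependence is enhanced by PDF evolution.*

The consequence for Bayesian reweighting can be illustrated with one Gaussian parameter for the nuclear modification. Let $\sigma_0$ be its prior width, and let the experimental and theory errors along the same direction be $\sigma_{\rm exp}$ and $\sigma_{\rm th}$. The posterior width obeys $\sigma^{-2}=\sigma_0^{-2}+(\sigma_{\rm exp}^2+\sigma_{\rm th}^2)^{-1}$, so that

$$
\sigma_0/\sigma\le\left(1+\sigma_0^2/\sigma_{\rm th}^2\right)^{1/2}.
$$

For $\sigma_0=\sigma_{\rm th}=10\%$ this ceiling is 1.4, and the factor of 2 of Ref. [3] cannot be reached with any amount of data. Now suppose that the error scales as $1/M$ and that the three terms of Eq. (19) add linearly as $0.15+0.09+0.05$. Then $\sigma_{\rm th}$ falls to about 3% and the ceiling rises to about 3.5. These numbers are an illustration and do not replace a fit.

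The geometric uncertainty cancels only in part. If the true distances are $e^{\kappa_B}$ times the assumed ones, Eq. (9) shows that $N$ and $D$ are evaluated at $z_\gamma e^{\kappa_{\rm Pb}}$ and $z_\gamma e^{\kappa_p}$. A common error merely relabels $z_\gamma$, while a relative one shifts $\ln\mathcal R$ by $(\kappa_{\rm Pb}-\kappa_p)\,\partial\ln D/\partial\ln z_\gamma$ at first order. We have neglected the tail of the emitting charge and the weak change of $\Gamma_p$ between the two p-Pb energies [5]. Effects specific to the nucleus, such as an enhanced underlying event, remain in $h_{\rm Pb}$. A discrepancy like that of Ref. [9] which persisted in $\hat{\mathcal R}$ would therefore point to nuclear effects or to the flux.

Note that the method has an experimental cost. The reference cross sections are smaller than the Pb-Pb one by roughly $208\,e^{L_i}\approx400$ and $1000$. The two-energy weights, 1.64 and $-0.64$, amplify equal independent errors by a factor of 1.8. Hadronic diffraction must be subtracted in p-Pb, although its coherent part is predicted to be small [15]. Finally, the Pb-Pb sample should include the events without target neutrons [8].

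## 5 Diffractive dijet photoproduction in Pb-Pb and p-Pb UPCs at the LHC

The fractional momentum loss $x_{I\!\!P}$ is defined relative to the target and can be held fixed together with $x_A$. Equation (10) therefore also holds for the diffractive cross sections of Refs. [3,5], integrated over the momentum transfer $t$, with $T_B$ understood as the profile of the diffractive cross section. It applies to one photon direction, so the mirror contribution in Pb-Pb must be separated.

In those works, the nuclear diffractive PDFs equal the proton ones at $t=0$ multiplied by $R_bA^2F_A^2(t)$, where $F_A$ is the nuclear form factor and $R_b\approx0.15$ accounts for shadowing. The proton distributions factorize into a pomeron flux and pomeron PDFs. For constant $R_b$, the $t$-integrated distributions per nucleon of the two targets then differ only by a factor $c(x_{I\!\!P})$.

Let $S_B^{\rm dir}$ and $S_B^{\rm res}$ be the suppression factors for direct and resolved photons. Because the spectra in Eq. (10) coincide, the resolved fraction $\rho$ before suppression is the same for both targets. We obtain

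$$
\mathcal R^D=c(x_{I\!\!P})\,\frac{S_{\rm Pb}^{\rm dir}(1-\rho)+S_{\rm Pb}^{\rm res}\,\rho}{S_p^{\rm dir}(1-\rho)+S_p^{\rm res}\,\rho}\,. \tag{20}
$$

Global suppression means $S_B^{\rm dir}=S_B^{\rm res}$, and $\rho$ drops out. At fixed $x_{I\!\!P}$, the ratio is then independent of $z_\gamma$, $x_A$ and $H_T/M$. This holds to all orders, for any photon and pomeron PDFs, and for any values of $R_b$ and of the suppression factors. Under this hypothesis Eq. (18) also applies, since a constant in $\delta$ is removed exactly.

For resolved-only suppression, with $S_p^{\rm res}=0.34$ and $S_{\rm Pb}^{\rm res}=0.04$ [3], one finds instead

$$
\mathcal R^D/c=\frac{1-0.96\rho}{1-0.66\rho}\,.
$$

This falls from 1 at $\rho=0$ to 0.78 at $\rho=0.5$ and 0.33 at $\rho=0.9$. A variation of $\mathcal R^D$ beyond the weak kinematic dependence of $R_b$ would thus exclude global suppression. The test requires neither an absolute normalization nor a reconstruction of $x_\gamma$.

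## 6 Conclusion

We showed that averaging the Pb-Pb and p-Pb dijet cross sections over $z_\gamma$, each with the geometric distribution of the other system, makes their photon spectra identical. The resulting ratio equals unity without nuclear effects, to all orders in QCD and at hadron level. With reference data at $n$ energies, the perturbative error of its baseline is of order $\alpha_s^{n+2}$, and the errors of the input PDFs are suppressed by $\alpha_s^n$. The NLO uncertainty, which in present predictions affects the whole cross section, then acts at leading order only on the 10–20% nuclear modification. We also obtained a null test of global factorization breaking in diffraction. Applying these results requires a measurement of dijet photoproduction in p-Pb UPCs.

## References

[1] A. J. Baltz et al., Phys. Rept. **458**, 1 (2008), arXiv:0706.3356.

[2] M. Strikman, R. Vogt and S. White, Phys. Rev. Lett. **96**, 082001 (2006), arXiv:hep-ph/0508296.

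[3] V. Guzey and M. Klasen, *Inclusive and diffractive dijet photoproduction in ultraperipheral heavy ion collisions at the LHC*, arXiv:2106.16084.

[4] V. Guzey and M. Klasen, Phys. Rev. C **99**, 065202 (2019), arXiv:1811.10236; Eur. Phys. J. C **79**, 396 (2019).

[5] V. Guzey and M. Klasen, JHEP **04**, 158 (2016), arXiv:1603.06055.

[6] K. J. Eskola, V. Guzey, I. Helenius, P. Paakkinen and H. Paukkunen, *Spatial resolution of dijet photoproduction in near-encounter ultraperipheral nuclear collisions*, arXiv:2404.09731.

[7] ATLAS Collaboration, Phys. Rev. D **111**, 052006 (2025), arXiv:2409.11060.

[8] ATLAS Collaboration, arXiv:2604.24435.

[9] E. Bothmann and P. Meinzinger, *Photonuclear processes at the LHC at NLO+PS accuracy*, arXiv:2612.11036.

[10] R. Blankenbecler, S. J. Brodsky and J. F. Gunion, Phys. Lett. B **42**, 461 (1972).

[11] CMS Collaboration, arXiv:1502.05387.

[12] J. Brewer, A. Huss, A. Mazeliauskas and W. van der Schee, arXiv:2108.13434; P. Paakkinen, arXiv:2111.05368.

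[13] R. McNulty and W. Schäfer, arXiv:2607.04228.

[14] CMS Collaboration, Phys. Lett. B **759**, 641 (2016), arXiv:1509.03893.

[15] V. Guzey and M. Strikman, arXiv:hep-ph/0507310.
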